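# Beyond Monotone Pricing with an Informed Buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller has one private sample from a value distribution that the buyer knows. Tang, Tao and Wang found the optimal *monotone* sample-contingent mechanism for α-regular distributions. For monotone hazard rate (MHR) distributions its ratio lies in [0.791, 0.796]. We give an explicit mechanism in the same model with ratio 0.797, and show that no sample-contingent mechanism reaches 0.799. We determine exactly for which α monotonicity loses revenue. We also show that no one-sample mechanism of any kind reaches 0.82, whereas two samples give ratio 1−ε.

## 1. Model and results

The buyer's value v and the seller's sample s are drawn independently from F. The buyer knows v and F, but not s. Write

$$\bar F(z)=\Pr[v\ge z],\qquad R_F(z)=z\bar F(z),\qquad \mathrm{OPT}(F)=\sup_z R_F(z),$$

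and let μ(F) be the mean. A mechanism has *ratio* Γ on a class if it earns at least Γ·OPT(F) for every F in the class.

A *sample-contingent mechanism* [1] is a menu of payment schedules h. The buyer either leaves, or picks a schedule, receives the item and pays h(s). In effect she faces the price $p(F)=\min_h \mathbb E_F h$, and the revenue is $R_F(p(F))$. The mechanism is *monotone* if p respects first-order stochastic dominance.

Let $\mathcal E(x)=(1+(1-\alpha)x)^{-1/(1-\alpha)}$, read as $e^{-x}$ when α=1. A distribution is *α-regular* if $\mathcal E^{-1}\circ\bar F$ is convex, with the value +∞ allowed. As in [1], this includes point masses at positive values. The case α=1 is MHR, and α=0 is regular.

Let $M_\alpha$ and $C_\alpha$ be the suprema of the ratios of monotone and of all sample-contingent mechanisms.

### Previous results

The main theorem of Tang, Tao and Wang [1, Theorem 3] characterizes a mechanism attaining $M_\alpha$. With computer assistance they show $0.791\le M_1\le0.796$. They also prove [1, Theorem 4] that $C_0=0$ and, for α>0,

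$$C_\alpha\le\bar\Gamma_\alpha:=\min_{b\ge1}\frac{b+\mathcal E^{-1}\!\big(\alpha b/(1+\alpha b)\big)}{b+1/\alpha},\qquad \bar\Gamma_1<0.801 .$$

For arbitrary one-sample mechanisms on MHR distributions, Feng, Hartline and Li [2] had proved a guarantee of about 0.771 and an upper bound of about 0.932. See also the survey [3, §6.4].

A later paper [4] solves a related problem with a known, unrestricted prior, whose symmetric optimum is about 0.822. Its formula corresponds to the priors $\bar F(s)=(1+\beta)/s-\beta$, which are MHR only for β≥1. Taking β=1 gives an implicit MHR upper bound of 2/(1+2 ln 2) ≈ 0.838.

To my knowledge, 0.791 is the best previous one-sample guarantee for MHR distributions.

### New results

**Theorem A.** $0.797\le C_1\le0.799$. The lower bound is achieved by an explicit mechanism with nonnegative payments, in which the buyer reports two numbers.

**Theorem B.** Let 0<α≤1.

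- (a) If $\bar\Gamma_\alpha\le\frac12$, then $M_\alpha=C_\alpha=\bar\Gamma_\alpha$, and the single schedule $h(s)=\bar\Gamma_\alpha s$ is optimal.
- (b) If $\bar\Gamma_\alpha>\frac12$, then $\frac12<M_\alpha<C_\alpha<\bar\Gamma_\alpha$.

Thus monotonicity is without loss exactly when the optimal ratio is at most 1/2. Since $C_\alpha$ is nondecreasing in α, case (a) is an initial interval. Numerically, it ends between α=0.13 and α=0.14.

**Theorem C.** No one-sample mechanism has ratio 0.82 on MHR distributions. This allows randomization, interaction and negative payments.

**Theorem D.** For every ε>0, a sample-contingent mechanism with two private samples has ratio 1−ε on all regular distributions. Its realized payments may be negative, as the model of [1] permits.

The exact value of $C_1$ remains open. No proof below needs a computer search; all numerical steps evaluate elementary functions at stated points.

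## 2. Preliminaries

Until Section 7, α>0. We use these standard facts (see [1, §3.1]).

- α-regularity means that $\bar F^{-(1-\alpha)}$ is convex, or that $\log\bar F$ is concave when α=1. It implies that $1/\bar F$ is convex. It is preserved by scaling, by truncation $s\mapsto\min(s,t)$, and by conditioning on s≥t.
- There is a finite monopoly price a. The function $R_F$ is continuous and strictly increasing on [0,a], and nonincreasing afterwards.
- $\bar F(a)\ge q:=\alpha^{1/(1-\alpha)}$, with q=1/e when α=1.

The prices earning at least Γ·OPT(F) form an interval $[L_\Gamma(F),U_\Gamma(F)]$, and $L_\Gamma(F)\le\Gamma a$. Call a schedule h **Γ-safe** if $\mathbb E_Gh\ge L_\Gamma(G)$ for every α-regular G. Point masses show that a Γ-safe schedule satisfies h(s)≥Γs for s>0.

*A menu has ratio Γ if and only if all its schedules are Γ-safe and $p(F)\le U_\Gamma(F)$ for every α-regular F.*

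Let Z have survival function $\mathcal E$, so that $\mathbb EZ=1/\alpha$. For b≥1, let $F_b$ be the law of b+Z. Its monopoly price and optimal revenue both equal b. The next lemma is a conditional version of the supporting-line construction in [1].

**Lemma 1.** Let F have monopoly price a, and let F′ be F conditioned on s≥a. Then F′ is stochastically dominated by a+aZ. Moreover, for each $x>U_\Gamma(F)$ there are 0<θ≤a≤b<x such that F′ is dominated by b+θZ and

$$x\,\mathcal E((x-b)/\theta)<\Gamma a .$$

In particular, $x>\theta\,U_\Gamma(F_{b/\theta})$.

*Proof.* The function $g=\mathcal E^{-1}\circ\bar F'$ is convex and lower semicontinuous, and vanishes on [0,a]. Optimality of a gives g′(a+)≥1/a. Hence g(s)≥(s−a)/a, which is the first claim.

Since $g(x)>\mathcal E^{-1}(\Gamma a/x)>0$, some affine minorant of g also exceeds $\mathcal E^{-1}(\Gamma a/x)$ at x. If its slope is below 1/a, replace it by (s−a)/a, which is larger at x. Writing the minorant as (s−b)/θ gives the required parameters. The last claim follows from Γa≤Γb. ∎

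## 3. A mechanism with ratio 0.797

Let α=1, Γ=0.797, δ=0.09 and d=Γ(Γ−½)=0.236709. The buyer reports (t,u) with 0<t≤u≤1.7t, and pays

$$h_{t,u}(s)=\begin{cases}u,&s<t,\\ \Gamma s+\delta(s-k)^+,&s\ge t,\end{cases}\qquad k=k(t,u)=\sqrt{t(u-\Gamma t/2)/d}.$$

Note that 1.59t<k<2.1u.

The schedule jumps *down* at t. The high charge on low samples deters underpricing. It does no harm when u is an acceptable price, because the buyer can then place t at the monopoly price.

A cheapest report exists. Indeed, the expected payment is lower semicontinuous in (t,u) and is at least Γt. As t→0 it tends to (Γ+δ)μ(F), and it is below this limit for small t=u.

### 3.1 A scalar inequality

For z∈[0,1], let r(z) be the unique root in (0,1) of $re^{z(1-r)}=\Gamma$. Put

$$m(z)=\int_0^1e^{-zx}dx,\qquad N(z)=(\Gamma+\delta)m(z)-r(z),\qquad A(z)=z(0.281709-0.075z).$$

Here 0.281709=d+δ/2.

**Lemma 2.** For z,w∈[0,1], we have r(z)≤Γ(1−0.203z) and N(z)≥δw−A(z)w².

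*Proof.* Implicit differentiation gives

$$r'=-\frac{r(1-r)}{1-zr},\qquad r''=-\frac{r(1-r)(3r-1-2zr^2)}{(1-zr)^3}.$$

Since Γ/e≤r≤Γ, we have r′≤−Γ(1−Γ). This proves the first claim.

Also 3r−1−2zr²≥(2r−1)(1−r). So on the interval $J=\{z:r(z)\ge\frac12\}\supseteq[0,\frac12]$, the function r is concave and N is convex.

*Case z≤1/6.* Here 2A(z)<δ, so it suffices to take w=1. We have N(0)=δ, N′(0)=−0.281709 and $N''\ge0.887e^{-1/6}/3>0.15$. Hence N≥δ−A.

*Case z≥1/6.* It suffices to show N≥Q:=δ²/(4A). The function Q is convex and decreasing, with

$$Q(1/6)<0.0452,\qquad Q(0.36)<0.0221,\qquad Q(0.5)<0.0166 .$$

Outside J we have N≥0.887(1−1/e)−½>0.06>Q.

On J we use three tangents of N. They are computed from z=ln(Γ/r)/(1−r) and $m'=(e^{-z}-m)/z$. The entries are accurate to $10^{-5}$.

| r | z | N | N′ | Consequence on J |
|---|---|---|---|---|
| 0.74 | 0.285402 | 0.031654 | −0.123585 | N ≥ 0.0669 − 0.1236z |
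| 0.70 | 0.432581 | 0.020063 | −0.032947 | N ≥ 0.0343 − 0.033z |
| 0.68 | 0.496131 | 0.019254 | 0.007553 | N ≥ 0.019 for z ≥ 0.5 |

The first line exceeds Q at both ends of [1/6, 0.36], and the second at both ends of [0.36, 0.5]. By convexity of Q, they exceed it throughout those intervals. The third line covers z≥0.5. ∎

### 3.2 Every schedule is safe

Fix $h=h_{t,u}$ and an MHR distribution G with monopoly price a. Suppose that $p:=\mathbb E_Gh<L_\Gamma(G)$. Then

$$p<a,\qquad p\,\bar G(p)<\Gamma a\,\bar G(a).\tag{1}$$

If p<u, then $\bar G(t)>0$ and $p\ge\mathbb E_G[h\mid s\ge t]$, because h=u below t.

**Case p<t.** We get

$$p\ge\Gamma\,\mathbb E_G[s\mid s\ge t]\ge\Gamma\,\mathbb E_G[s\mid s\ge p]\ge\Gamma a\bar G(a)/\bar G(p),$$

contradicting (1).

In the remaining cases t≤p<a. Define

$$\lambda=\frac{\ln(\bar G(p)/\bar G(a))}{a-p},\qquad z=\lambda a,\qquad X=\min(Z/\lambda,a),$$

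with X=a if λ=0. The hazard rate below a is at most 1/a, so z∈[0,1]. Inequality (1) says

$$p<a\,r(z).\tag{2}$$

By concavity, $\log\bar G$ has slope at least −λ on [0,p], and lies above its chord on [p,a]. Therefore $\bar G(t)\ge e^{-\lambda t}$, and G conditioned on s≥t dominates X conditioned on X≥t.

**Case t≤p<u.** With β=t/a,

$$p\ge\Gamma\,\mathbb E[X\mid X\ge t]\ge\Gamma a\big(1-z(1-\beta)^2/2\big).$$

Together with (2) and Lemma 2, this forces (1−β)²>0.406, so β<0.363. On [0, 0.363] we have Γ(1−(1−β)²/2)>1.7β, by concavity and the two endpoint values. Hence p>1.7t≥u, a contradiction.

**Case p≥u.** We have $0\le p-u=\bar G(t)\big(\mathbb E_G[h\mid s\ge t]-u\big)$, and h is nondecreasing on [t,∞). The two comparisons above therefore give

$$p\ge\mathbb Eh(X)=\Gamma a\,m(z)+\lambda\int_0^t(u-\Gamma s)e^{-\lambda s}ds+\delta\int_{\min(k,a)}^ae^{-\lambda s}ds.\tag{3}$$

By definition, $\int_0^t(u-\Gamma s)ds=dk^2$. Also

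$$\int_0^ts(u-\Gamma s)\,ds=dk^2t/2-\Gamma t^3/12\le dk^3/4 .$$

The inequality holds because t/k<0.63, while x/2−Γx³/(12d) increases on [0, 0.63] to a value below 0.245.

So the middle term of (3) is at least λdk²(1−λk/4). Put w=min(1,k/a). We have k/a<2.1, and x²(1−zx/4) increases on [0, 8/3]. The middle term is thus at least a·dzw²(1−z/4).

Using $e^{-x}\le1-x+x^2/2$, the last term of (3) is at least aδ(m(z)−w+zw²/2−z²w³/6). Since d/4+δ/6<0.075,

$$p/a\ge(\Gamma+\delta)m(z)-\delta w+A(z)w^2\ge r(z)$$

by Lemma 2. This contradicts (2), so h is Γ-safe.

### 3.3 Some schedule is cheap enough

For a≥1, put $u_0(a)=\max\{a,\ 0.8a+0.81,\ 0.78a+0.8454\}$.

**Lemma 3.** We have $u_0e^{-(u_0-a)}\ge\Gamma a$ and $\Gamma(a+1)+\delta e^{a-k(a,u_0)}\le u_0$.

*Proof.* The first inequality is trivial for u=a. For u=ρa+c, it says that the convex function

$$\ln(\rho+c/a)+(1-\rho)a-c$$

is at least ln Γ=−0.22690….

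- For (ρ,c)=(0.8, 0.81), its minimum is −0.22685…, at a=1.8.
- For (ρ,c)=(0.78, 0.8454), its minimum is −0.22684…, at a=1.74286….

The second inequality is preserved when u increases. So for each a it suffices to check one of the affine functions. Along either one, k(a,u(a)) is concave, being a constant times a geometric mean of affine functions.

On [1, 1.77] use u=0.78a+0.8454. Since $e^{a-k}$ is convex, the endpoints suffice.

- At a=1, we have k−a>1.27 and $\delta e^{-1.27}<0.026<0.0314=u-\Gamma(a+1)$.
- At a=1.77, we have u=2.226, k−a>1.6 and $\delta e^{-1.6}<0.0182<0.01831=u-\Gamma(a+1)$.

On [1.77,∞) use u=0.8a+0.81, which also equals 2.226 at 1.77. Here u−Γ(a+1) increases. So does k−a, since k is concave with limiting slope $\sqrt{0.4015/d}>1$. ∎

Let F be MHR with monopoly price a, and let $x>U_\Gamma(F)$. We find an allowed report (a,u) with u<x and $\mathbb E_F[h_{a,u}\mid s\ge a]\le u$. This gives $p(F)\le u<x$.

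If x≥1.7a, scale so that a=1 and take $u=u_0(1)=1.6254$. The conditional law is dominated by 1+Z, so Lemma 3 applies.

If x<1.7a, take θ and b from Lemma 1, and scale so that θ=1. Put Δ=b−a≥0 and $u=u_0(a)+\Delta\ge b$. Then

$$ue^{-(u-b)}\ge\Gamma a>xe^{-(x-b)} .$$

As $se^{-s}$ decreases on [1,∞), we get u<x<1.7a, so the report is allowed. On [a,∞) the schedule is nondecreasing and 1-Lipschitz. Since $k(a,u)\ge k(a,u_0)$, Lemma 3 gives

$$\mathbb E_F[h_{a,u}\mid s\ge a]\le\mathbb Eh_{a,u}(a+Z)+\Delta\le u_0+\Delta=u .$$

Hence $p(F)\le U_\Gamma(F)$, and $C_1\ge0.797$.

## 4. The upper bound 0.799

Let Γ=0.799. Let ν be the measure with density 1/144 on [0, 1.8) and $e^{-(s-1.8)}$ on [1.8,∞). Its mass is 1.0125 and its first moment is 2.81125.

The distribution F=ν/1.0125 is MHR with monopoly price 1.8. Since $2.246e^{-0.446}<1.8\Gamma$, we have $U_\Gamma(F)<2.246$.

Let $G_a$ be the law of min(4aZ,a), with Z exponential. Since $\frac34e^{1/16}<\Gamma$, we have $L_\Gamma(G_a)>\frac34a$. The mean of $G_a$ is $4(1-e^{-1/4})a$. So every Γ-safe h satisfies

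$$\mathbb E_{G_a}[h(s)-\Gamma s]\ge0.043a .$$

Let $\nu'=\int_4^\infty G_a\,w(a)\,da$, where $w(a)=\frac2{15}e^{-(a-4)}$. We claim that ν′≤ν.

For x≥0 we have 1/(4+x)≤(x²−8x+36)/144, since the difference is x(x−2)²/(144(4+x)). Hence $\mathbb E[1/(4+Z)]\le5/24$. It follows that the density of ν′ is at most $\frac2{15}\cdot\frac5{96}=\frac1{144}$ on [0,4). On [4,∞) it is at most

$$w(s)\big(e^{-1/4}+\tfrac5{96}\big)<0.1108\,e^{-(s-4)}<e^{-(s-1.8)}.$$

This proves the claim. Since h(s)−Γs≥0 and $\int_4^\infty a\,w(a)\,da=\frac23$,

$$\mathbb E_Fh\ge\frac{0.799\cdot2.81125+0.043\cdot\frac23}{1.0125}>2.2467>U_\Gamma(F).$$

Every safe schedule therefore overprices F. This completes Theorem A. ∎

## 5. Proof of Theorem B

Write $\bar\Gamma=\bar\Gamma_\alpha$. The quotient defining $\bar\Gamma$ tends to 1 from below as b→∞, so the minimum is attained and $\bar\Gamma<1$. Rearranging the definition gives

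$$\bar\Gamma\mu(F_b)\le U_{\bar\Gamma}(F_b)\quad\text{for all }b\ge1,\text{ with equality at a minimizer.}\tag{4}$$

### 5.1 Mean pricing

Consider the price $p=\bar\Gamma\mu(F)$, and let a be the monopoly price. Lemma 1 and (4) give $p\le U_{\bar\Gamma}(F)$. So if p≥a, the ratio on F is at least $\bar\Gamma$.

Suppose p<a, and write $\bar F(a)=1/(1+z)$. Convexity of $1/\bar F$ gives $\bar F(s)\ge1/(1+zs/a)$ on [0,a]. Thus μ(F)≥a ln(1+z)/z≥a/(1+z/2), and

$$\frac{R_F(p)}{\mathrm{OPT}(F)}\ge\frac{\bar\Gamma(1+z)}{1+(\frac12+\bar\Gamma)z}\ge\min\Big\{\bar\Gamma,\ \frac{\bar\Gamma}{\frac12+\bar\Gamma}\Big\}.$$

Together with $C_\alpha\le\bar\Gamma$, this proves (a). It also proves $M_\alpha>\frac12$ in case (b), which we assume from now on.

### 5.2 The inequality $C_\alpha<\bar\Gamma$

**Lemma 4.** If ½<Γ<1, some MHR distribution $G_0$ supported on an interval [β,1], with β>0, satisfies $L_\Gamma(G_0)>\Gamma\mu(G_0)$.

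*Proof.* Take an exponential distribution of small rate z, truncated at 1. Its $L_\Gamma$ is Γ−Γ(1−Γ)z+O(z²), and its mean is 1−z/2+O(z²). So $L_\Gamma-\Gamma\mu=\Gamma(\Gamma-\frac12)z+O(z^2)>0$. Conditioning on s≥β for small β leaves $L_\Gamma$ unchanged and moves the mean arbitrarily little. ∎

Take $G_0$ for $\bar\Gamma$, and let b be a minimizer in (4). Average the scalings of $G_0$ by factors uniform on [b/β, 2b/β]. The result has bounded density and compact support in [b,∞). So some positive multiple of it is at most $F_b$ as a measure.

Hence there is ε>0, independent of Γ, such that every Γ-safe h satisfies

$$\mathbb E_{F_b}h\ge\Gamma\mu(F_b)+\varepsilon\big(L_\Gamma(G_0)-\Gamma\mu(G_0)\big).$$

At $\Gamma=\bar\Gamma$, the right side exceeds $U_\Gamma(F_b)$. By continuity, it also does so for slightly smaller Γ. Thus $C_\alpha<\bar\Gamma$.

### 5.3 The inequality $M_\alpha<C_\alpha$

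Let $\Gamma=M_\alpha\in(\frac12,1)$. By [1, Theorem 3], ratio Γ is attained by a menu of nondecreasing schedules. Fix b≥1 and put $u=U_\Gamma(F_b)>b$. There is then a nondecreasing Γ-safe h with $\mathbb E_{F_b}h\le u$.

We may take h left-continuous. To see that safety is preserved, apply it to G scaled by 1−η and let η↓0. We may also raise h to the constant h(b+) on [0,b]. Since h≥Γs is unbounded,

$$c:=u-h(0)>0 .$$

We will lower h on a window of high samples, and compensate by raising it on [0,1).

**The window.** Put T=u/(Γq). For T′>T, let $\hat h(s)=\max(h(T),\Gamma s)$ on (T,T′], and $\hat h=h$ elsewhere. Then $\hat h$ is nondecreasing, and $\psi:=h-\hat h$ satisfies 0≤ψ≤h−Γs.

We can fix T′ so that $\mathbb E_{F_b}\psi>0$. Otherwise h(s)=Γs for all large s, and a large scaling of the distribution in Lemma 4 would violate safety.

**Lemma 5.** There is K≥1 such that every α-regular G with $\mathbb E_Gh<\infty$ satisfies

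$$\mathbb E_G\psi\le K(S+\gamma),\qquad\text{where } S=\mathbb E_Gh-L_\Gamma(G),\quad\gamma=G([0,1)).$$

*Proof.* Let a be the monopoly price of G, and let $\ell=L_\Gamma(G)$.

Suppose a≤T. Then ψ(s)≤h(s)−h(min(s,a)). Truncating G at a does not change ℓ, so safety gives $\mathbb E_G\psi\le S$.

Now suppose a>T. Then ℓ≥Γqa>u, so t:=min(ℓ,T′)>1.

If ℓ>T′, then $\mathbb E_G\psi\le h(T')\,G([0,t))$. If ℓ≤T′, use $\Gamma\mu(G)\ge\Gamma\,\mathrm{OPT}(G)=\ell\bar G(\ell)$ to get

$$\mathbb E_G\psi\le S+\ell-\Gamma\mu(G)\le S+T'\,G([0,t)).$$

In both cases it remains to bound G([1,t)) by a constant times S+γ.

Let $g=\mathcal E^{-1}\circ\bar G$. Define $\tilde g$ to be the line through (1,g(1)) and (t,g(t)) on [0,t], and to equal g beyond t. Then $\tilde g$ is convex, $\tilde g\ge g$ on [1,t], and $\tilde g(0)\le0$.

Since $R_G$ is increasing up to t, the line has slope at most (1+(1−α)g(t))/t. Therefore

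$$1+(1-\alpha)\tilde g(0)\ge\alpha\big(1+(1-\alpha)g(t)\big)>0 .$$

So $\mathcal E\circ\tilde g$ is the survival function of a finite measure ω of mass at least 1. The normalization of ω is α-regular. Its revenue function is proportional to $R_G$ on [t,∞), which contains ℓ and a, so its $L_\Gamma$ is also ℓ. Safety gives $\int(h-\ell)\,d\omega\ge0$.

On [1,∞), the measures G and ω have equal mass, and G dominates ω. Hence

$$\int_{[1,\infty)}(h-\ell)\,dG\ge\int_{[1,\infty)}(h-\ell)\,d\omega\ge(\ell-h(0))\,\omega([0,1)).$$

Since ω([0,1))≥γ and ℓ−h(0)≥c, we obtain S≥c(ω([0,1))−γ). Finally, ω has nonincreasing density on [0,t), so

$$G([1,t))=\omega([1,t))\le T'\omega([0,1))\le T'(\gamma+S/c).\qquad∎$$

**An improved schedule.** Choose ε>0 with εK≤min(1,c/2), and set

$$f=h-\varepsilon\psi+\varepsilon K\,\mathbf 1_{[0,1)}+\tfrac2q(s-T'')^+ .$$

The last term serves only to ensure that best responses exist. By Lemma 5, f is Γ-safe. It is nondecreasing on [1,∞). For large T″,

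$$\sup_{[0,1)}f<u\qquad\text{and}\qquad\mathbb E_{F_b}f<u .\tag{5}$$

Next we raise the safety level. The function $x\mapsto1/R_G(1/x)=x/\bar G(1/x)$ is convex, being the perspective of $1/\bar G$. Interpolating between $x=1/L_\Gamma(G)$ and x=1/a gives, for 0<τ<1,

$$L_{\Gamma_\tau}(G)\le\frac{L_\Gamma(G)}{1-\tau},\qquad\text{where }\frac1{\Gamma_\tau}=\frac{1-\tau}\Gamma+\tau .$$

Thus f/(1−τ) is $\Gamma_\tau$-safe, and $\Gamma_\tau>\Gamma$.

Call a schedule *good for (b,Γ′)* if it is Γ′-safe, is nondecreasing on [1,∞), and both its supremum on [0,1) and its mean under $F_b$ are at most $U_{\Gamma'}(F_b)$. Goodness is preserved when Γ′ decreases.

The quantity $U_{\Gamma'}(F_{b'})$ is continuous in (Γ′,b′). The mean $\mathbb E_{F_{b'}}f$ is continuous in b′, by dominated convergence. So by (5), for small τ the schedule f/(1−τ) is good for $(b',\Gamma_\tau)$ for all b′ near b.

**Large b.** Put Γ″=(1+Γ)/2, and use the superquantile schedules of [1]:

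$$\Gamma''\big(b+(s-b)^+/q\big),\qquad b\ge0 .$$

Each has mean at least $\Gamma''a\ge L_{\Gamma''}(G)$ under every α-regular G. Its mean under $F_b$ is Γ″(b+1/(αq)), which is at most b for b beyond some B. So it is good for (b,Γ″) when b≥B.

**The menu.** By compactness of [1,B], there is a single Γ′>Γ such that every b≥1 has a good schedule. We need only finitely many schedules f/(1−τ) and the superquantile family. Offer all their scalings, where the scaling of a schedule φ is s↦θφ(s/θ). All of these are Γ′-safe.

Best responses exist. The superquantile family has a minimizer, with price at most μ(F)/q. For each other schedule, the price is lower semicontinuous in θ. It tends to ∞ as θ→∞, and has lower limit at least 2μ(F)/q as θ→0.

Given F and $x>U_{\Gamma'}(F)$, apply Lemma 1 and scale so that θ=1. Then 1≤a≤b. Let φ be good for (b,Γ′). Since φ is nondecreasing on [1,∞),

$$\mathbb E_F[\varphi\mid s\ge1]\le\mathbb E_F[\varphi\mid s\ge a]\le\mathbb E_{F_b}\varphi\le U_{\Gamma'}(F_b)<x .$$

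Also φ<x on [0,1). Hence p(F)<x, and the menu has ratio $\Gamma'>M_\alpha$. This completes Theorem B. ∎

## 6. Proof of Theorem C

In an arbitrary mechanism, each buyer strategy determines an allocation probability x(s)∈[0,1] and an expected payment π(s), given the sample s. The buyer chooses a best strategy given (v,F), and may leave with utility 0.

Imitation by point-mass buyers was used in [2]. The reduction to a random price subject to an upper bound on utility appears in [4]. The new step here is a second round of imitation, by buyers whose distribution is a conditional tail.

Suppose the ratio is Γ=0.82. A buyer whose distribution is the point mass at s pays at least Γs, and she can play any strategy. So every strategy satisfies s·x(s)−π(s)≤(1−Γ)s. Hence, for all w,

$$w\,x(s)-\pi(s)\le(w-s)^++(1-\Gamma)s.\tag{6}$$

Let $V_b(w)$ be the utility of type $(w,F_b)$, for w≥b. Put $\sigma_b=(1-\Gamma)(b+1)$. By (6),

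$$V_b(w)\le\sigma_b+\mathbb E_{F_b}(w-s)^+.\tag{7}$$

The function $V_b$ is nonnegative and convex, with slopes in [0,1]. Write

$$V_b(w)=V_b(b)+\int(w-p)^+d\nu(p)$$

for a positive measure ν on [b,∞). Almost every type pays $wV_b'(w)-V_b(w)$. So the revenue is $\int R\,d\nu-V_b(b)$, where $R(p)=pe^{-(p-b)}$.

Let b≥3/2, c=b+3/2 and $\rho=e^{-3/2}$. Suppose $\hat R\ge R$ is convex, equals R on [c,∞), and has slope −κ on [b,c]. Then $\hat R(p)=\int(w-p)^+d\eta(w)$, where $\eta=\hat R''$ is a positive measure of mass κ on [c,∞). By Fubini's theorem,

$$\Gamma b\le\int V_b\,d\eta-(1+\kappa)V_b(b).\tag{8}$$

Direct integration gives

$$I:=\int\mathbb E_{F_b}(w-s)^+d\eta(w)=\mathbb E_{F_b}\hat R=\kappa(\tfrac12+\rho)+c(\rho-\tfrac12\rho^2)+\tfrac14\rho^2 .$$

**First round.** Let b≥3. Then R is convex on [b,∞), so we may use its chord on [b,c], for which $\kappa=\frac23(1-\rho)b-\rho$. This gives I≤0.573b+0.149 and 1+κ≤0.518b+0.777. By (7) and (8),

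$$\sigma_b-V_b(b)\ge\frac{\sigma_b+\Gamma b-I}{1+\kappa}\ge\frac{0.427b+0.031}{0.518b+0.777}>0.56.\tag{9}$$

**Second round.** Let b=3/2 and w≥3. Conditioned on s≥w, the law $F_b$ is $F_w$. On that event, any strategy gives value w a conditional utility of at most $V_w(w)\le\sigma_w-0.56$. Using (6) on the event s<w, we improve (7) to

$$V_b(w)\le\sigma_b+\mathbb E_{F_b}(w-s)^+-0.56\,e^{-(w-b)}.\tag{10}$$

Here c=3, and we take κ=0.56. Since κ>2ρ=−R′(3), the function $\hat R$ is convex.

To check $\hat R\ge R$, note that R is concave on [1.5, 2]. There it lies below its tangent at 1.65, which has value 1.4201… and slope −0.5594…. That tangent is below $\hat R$ on [1.5, 2], because $\hat R(1.65)>1.425$. On [2,3], R is convex and the endpoints suffice.

Now I<1.0122, and

$$\int e^{-(w-b)}d\eta(w)=(0.56-2\rho)\rho+\tfrac34\rho^2>0.0627 .$$

So (8), (10) and $V_b(b)\ge0$ give

$$1.23=\Gamma b\le0.56\cdot0.45+1.0122-0.56\cdot0.0627<1.2291,$$

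a contradiction. ∎

## 7. Proof of Theorem D

We use a side bet in the spirit of Crémer and McLean [5] and Fu et al. [6]. It is built from the standard two-sample unbiased estimator of a squared distance.

Let 0<ε<1 and η=ε/5. The buyer reports a regular distribution F and pays

$$L_{1-\eta}(F)+\frac4{\eta^5}\int_0^\infty\big(\mathbf 1[s_1\ge t]-\bar F(t)\big)\big(\mathbf 1[s_2\ge t]-\bar F(t)\big)\,dt .$$

Survival functions lie in L², since $\bar F(t)\le\min(1,\mathrm{OPT}(F)/t)$. Under the true distribution G, the expected payment is therefore

$$L_{1-\eta}(F)+4\eta^{-5}\|\bar F-\bar G\|_2^2 .$$

A truthful report costs $L_{1-\eta}(G)\le U_{1-\varepsilon}(G)$. It remains to show that every report costs at least $\ell:=L_{1-5\eta}(G)$. We may assume $L_{1-\eta}(F)<\ell$.

Consider the intervals

$$I_1=[L_{1-5\eta}(G),L_{1-4\eta}(G)],\qquad I_2=[L_{1-2\eta}(G),L_{1-\eta}(G)].$$

Each has length at least ηℓ, because $R_G(t)/t$ is nonincreasing. Convexity of $1/\bar G$ gives $1-\bar G(t)\le R_G(t)/R_G(t')$ for t<t′. Hence $\bar G\ge\eta$ on both intervals.

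Suppose $|\bar F-\bar G|\le\eta\bar G/2$ at some $t_1\in I_1$ and at some $t_2\in I_2$. Then

$$\frac{R_F(t_1)}{R_F(t_2)}\le\frac{(1-4\eta)(1+\eta/2)}{(1-2\eta)(1-\eta/2)}<1-\eta .$$

This contradicts unimodality of $R_F$, since $L_{1-\eta}(F)<t_1<t_2$. So $|\bar F-\bar G|\ge\eta^2/2$ throughout one of the intervals. Thus $4\eta^{-5}\|\bar F-\bar G\|_2^2\ge\ell$, as required.

Finally, close the menu of pairs $(L_{1-\eta}(F),\bar F)$ in ℝ×L². This preserves both price bounds. It also makes the minimum attained: reports of bounded cost have bounded OPT, so they form a precompact set by Helly's selection theorem and dominated convergence. ∎
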